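# Three-color solitons beyond the cut-off in fourth-harmonic generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial solitons in the multistep-cascading model of fourth-harmonic generation. For every coupling strength, we prove that three-color solitons exist below the cut-off of the soliton-induced waveguide, and also throughout an explicit wedge of mismatches. For weak coupling this wedge is asymptotically the exact existence domain, and it exceeds the cut-off by an unbounded factor. In this regime we count the solitons, find their stability threshold, and show that the Vakhitov–Kolokolov criterion fails for one of the two families.

---

Cascaded quadratic processes produce a large effective nonlinearity and can bind several harmonics into one soliton [1,2]. For the steps $\omega+\omega=2\omega$ and $2\omega+2\omega=4\omega$, Sukhorukov, Alexander, Kivshar, and Saltiel [3] reported, from approximations and numerics, that three-wave solitons exist below a cut-off mismatch and obey the Vakhitov–Kolokolov (VK) stability criterion. Later rigorous work established uniqueness and nondegeneracy of the two-wave soliton [4,5] and the existence of ground states for general quadratic systems [6]. Local bifurcations from solitons with a vanishing component were analyzed in related models [7]. To our knowledge, none of this work locates the domain in which all three harmonics of the model [3] are trapped. In this Letter, we prove existence below the cut-off and show that the cut-off is not the boundary of that domain, for either weak or strong coupling. For weak coupling $\chi$ the cut-off is $O(\chi^2)$, whereas the true boundary is linear in $\chi$. We find its exact slope, and the number and stability of the solitons below it.

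The normalized equations of Ref. [3] for bright solitons are

$$
\begin{aligned}
iU_z+U_{xx}-\alpha_1U+\chi U^*V&=0,\\
2iV_z+V_{xx}-V+V^*W+\tfrac{\chi}{2}U^2&=0,\\
4iW_z+W_{xx}-\alpha W+\tfrac12V^2&=0,
\end{aligned}\tag{1}
$$

with $\alpha,\alpha_1,\chi>0$. We write $a=\alpha_1$, $b=a/\chi$, $u=(U,V,W)$, $Y=(V,W)$, $S=\chi U^2/2$, and $e_1=(1,0)$. Real stationary solutions satisfy

$$
-U''+aU=\chi UV,\qquad -Y''+\nabla\Phi(Y)=Se_1,\qquad \Phi=\tfrac12(V^2+\alpha W^2-V^2W).\tag{2}
$$

A *three-wave soliton* will mean a single-hump one: an $H^1$ solution with all components positive, even, and nonincreasing for $x>0$. The values at $x=0$ are denoted $U_0,V_0$, etc.

Let $L$ be the linearization of (2), and let $K(Y)=-\partial_x^2+\nabla^2\Phi(Y)$. When $K$ is invertible on even functions, we put $R=(K^{-1})_{11}$. Two elementary facts will be used often. First, the nonlinearity is quadratic, so solutions with sources $S_1,S_2$ obey the exact relation

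$$
K\!\left(\tfrac{Y_1+Y_2}{2}\right)(Y_1-Y_2)=(S_1-S_2)e_1.\tag{3}
$$

Second, let $r\not\equiv0$ be even and decrease to zero. The decaying solution of $-f''+cf=r$ is the convolution of $r$ with an exponential. Hence $f>0$, $f'<0$ for $x>0$, $f''(0)<0$, and $|f'|\le\sqrt c\,f$.

We begin with *plane waves*, which fix the constants of the problem. For constant $S$, the equation for $Y$ has constant solutions $(v,w)$ with

$$
w=\frac{v^2}{2\alpha},\qquad S=\sigma(v)=v(1-w).
$$

Since $\sigma'=1-3w$, this response has a fold at $v_*=\sqrt{2\alpha/3}$. On the branch $0\le v\le v_*$ we write $v=\nu(S)$ and $(v,w)=E(S)$. For $v<v_*$ the matrix $\nabla^2\Phi$ is positive definite, and the first diagonal entry of its inverse is $\nu'(S)$. Let $\bar\nu(S)$ be the mean of $\nu$ over $[0,S]$. Since $d\Phi=\sigma\,dv$ along the branch,

$$
\bar\nu(\sigma(v))=g(v):=v-\frac{\Phi(v,w)}{\sigma(v)}=\frac{v(2-3w)}{4(1-w)}.\tag{4}
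$$

This function increases from $0$ to

$$
b_*=g(v_*)=\tfrac38v_*=\sqrt{3\alpha/32}.
$$

Next we consider *two-wave solitons on a plane-wave background*. Fix $0\le v<v_*$ and $S=\sigma(v)$. A *core* is a nonzero even pair $Z=(p,q)$, decreasing to zero, such that $Y=(v,w)+Z$ solves the equation for $Y$:

$$
-p''+(1-w)p=(v+p)q,\qquad -q''+\alpha q=vp+p^2/2.
$$

Both components are positive and decay exponentially. We extend to these backgrounds the uniqueness and nondegeneracy that Lopes [4] proved for $v=0$.

With $\tau=q(0)/p(0)$, the first integral gives

$$
q(0)=1-w+\alpha\tau^2-2v\tau,\qquad p(0)=(1-w)/\tau+\alpha\tau-2v.
$$

In particular, $v+p(0)\ge2\sqrt{\alpha(1-w)}-v>v_*$. The inequalities $p''(0),q''(0)<0$ read $v/\alpha<\tau<\sqrt{(1-w)/\alpha}$. On this interval $q(0)$ increases and $p(0)$ decreases with $\tau$. Two distinct cores could therefore be labeled so that $p_1>p_2$ and $q_1<q_2$ at $x=0$. While these inequalities hold, $p''/p=1-w-q-vq/p$ is larger for the first core, and $(q_2-q_1)''>0$. Thus $p_1/p_2$ and $q_2-q_1$ increase for all $x>0$, which contradicts decay. So *there is at most one core*.

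Now let $(\psi,\omega)$ be a bounded solution of $K(\psi,\omega)=0$ on $x>0$ with $\omega'(0)=0$. Its Wronskian with $Z'$ vanishes, so $\psi(0)p''(0)+\omega(0)q''(0)=0$. Moreover,

$$
[p^2(\psi/p)']'=vq\psi+Vp(-\omega),\qquad(-\omega)''=\alpha(-\omega)+V\psi.
$$

If $\psi(0)\ge0$ and $\psi'(0)\ge0$, then $\omega(0)\le0$. These equations keep $\psi$ and $-\omega$ nonnegative and $-\omega$ convex, so boundedness forces $\psi=\omega=0$. Every nonzero such solution therefore satisfies

$$
\psi(0)\psi'(0)<0.\tag{5}
$$

In particular, $K$ has no bounded even null vector. It does have a negative direction, since $\langle KZ,Z\rangle=-\frac32\int p^2q<0$.

For $v=0$ the core exists [4,5], and it is the two-wave soliton $Y_s=(V_s,W_s)$. The *cut-off* $a^{\rm cr}>0$ is the largest eigenvalue of $\partial_x^2+\chi V_s$. We denote its eigenfunction by $\phi_s$, with $\phi_s(0)=1$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ gives

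$$
a^{\rm cr}\le\tfrac14\chi^2\Big(\int V_s\,dx\Big)^2.\tag{6}
$$

Finally, put $\Gamma=\langle R\phi_s^2,\phi_s^2\rangle$, with $R$ taken at $Y_s$. A coefficient of this form also governs the bifurcations studied by Hornick and Pelinovsky [7].

We now turn to the *existence of three-wave solitons*. For all $\alpha,\chi>0$ the following statements hold.

(i) A three-wave soliton exists whenever $\alpha_1<a^{\rm cr}$. One with $V_0<v_*$ exists whenever $\alpha_1\le\chi\sqrt{3\alpha/32}$.

(ii) If $a^{\rm cr}<\alpha_1\le\chi\sqrt{3\alpha/32}$, there is a second one, with $V_0>v_*$.

(iii) There is none if $\alpha_1\ge2\chi(\alpha+2\sqrt\alpha)^{1/2}$.

(iv) If $\Gamma>0$, there are at least two for all $\alpha_1$ slightly above $a^{\rm cr}$. For each $\alpha$, one has $\Gamma>0$ for all sufficiently large $\chi$.

To prove them, we use the fixed-point index in a cone, with the usual forcing homotopy [8]. Let $\mathcal C$ be the cone of nonnegative even $H^1$ triples that are nonincreasing for $x>0$. Inverting $-\partial_x^2+A$, where $A={\rm diag}(a,1,\alpha)$, turns (2) into a fixed-point problem in $\mathcal C$. The map is completely continuous, because bounded subsets of $\mathcal C$ are precompact in $L^4$. We add the term $te^{-|x|}$, $t\ge0$, to the right side of the equation for $U$.

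The nonzero solutions of the forced problem obey *a priori bounds*. Since $V$ is a positive supersolution, $-\partial_x^2+1-W\ge0$. Testing with $\cos(\pi x/2)$ on $(-1,1)$ gives $W(1)\le1+\pi^2/4$. The bounds $|u_i'|\le\sqrt{A_{ii}}\,u_i$ and the convolution formulas then give

$$
W_0\le e^{\sqrt\alpha}\Big(1+\frac{\pi^2}{4}\Big),\qquad V_0^2\le2(\alpha+2\sqrt\alpha)W_0,\qquad S_0\le(1+2\sqrt a)V_0,\tag{7}
$$

as well as $t\le\sqrt a(1+\sqrt a)U_0$. Monotonicity yields $\int|u'|^2\le2\sum_i\sqrt{A_{ii}}\,u_i(0)^2$. Testing the equations with $u$ and with $xu'$ yields

$$
\int u\cdot Au=5\int|u'|^2+O(tU_0).\tag{8}
$$

Thus $t$ and $\|u\|_{H^1}$ are bounded, locally uniformly in $a>0$.

The key estimate comes from multiplying the equations by $u'$ and integrating over $x>0$:

$$
(V_0-b)S_0\le\Phi(Y_0),\quad\text{with equality if }t=0.\tag{9}
$$

The conditions $V''(0),W''(0)<0$ give $S_0>V_0(1-W_0)$ and $\alpha W_0<V_0^2/2$. If $V_0=v_*$, then $W_0<1/3$, and hence

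$$
b\ge V_0-\frac{\Phi(Y_0)}{S_0}>V_0\left[\frac12-\frac{W_0}{4(1-W_0)}\right]>\frac38v_*=b_*.\tag{10}
$$

Therefore, *for $b\le b_*$ no solution has $V_0=v_*$, whatever the forcing*.

For an unforced three-wave soliton, $U''(0)<0$ gives $b<V_0$. Then (9) gives $V_0^2(W_0-1)<\alpha W_0^2<V_0^2W_0/2$, so $W_0<2$. With (7), this proves (iii).

We can now count indices. The zero solution has index $1$. A large ball has index $0$, since there are no solutions for large $t$.

For a three-wave soliton, $a$ is the largest eigenvalue of $\partial_x^2+\chi V$. The point $(0,Y_s)$ is therefore isolated, locally uniformly in $a\ne a^{\rm cr}$. For $a<a^{\rm cr}$ its index is $0$. Indeed, near this point the largest eigenvalue exceeds $a$, which rules out a positive solution with $t>0$. For $a>a^{\rm cr}$ the index is constant. It equals $-1$, because by (iii) the only fixed points for large $a$ are $0$ and $(0,Y_s)$.

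It follows that for $a<a^{\rm cr}$ the three-wave solitons have total index $-1$, so they exist. For $b\le b_*$, estimate (10) shows that the parts $V_0<v_*$ and $V_0>v_*$ of the large ball each have index $0$. The first part contains the zero solution, of index $1$. The second contains $(0,Y_s)$, of index $-1$ when $a>a^{\rm cr}$. Each must then contain another fixed point, which proves (i) and (ii).

For (iv), note that every three-wave soliton satisfies

$$
(a-a^{\rm cr})\int U\phi_s=\chi\int(V-V_s)U\phi_s,\tag{11}
$$

and that $V-V_s=RS$ by (3), with $R$ taken at the midpoint. As $u\to(0,Y_s)$, we have $U/U_0\to\phi_s$. So if $\Gamma>0$, all three-wave solitons in the closure of a small neighborhood $\mathcal N$ of $(0,Y_s)$ have $a>a^{\rm cr}$. By compactness, $\partial\mathcal N$ is free of fixed points for $a$ near $a^{\rm cr}$, and the index of $\mathcal N$ keeps the value $0$. Just above the cut-off, the three-wave solitons therefore have total index $1$ inside $\mathcal N$ and $-1$ outside it.

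As $\chi\to\infty$, a concentrated trial function gives $a^{\rm cr}/\chi\to V_s(0)$. Hence $\phi_s^2/\int\phi_s^2$ tends to the Dirac mass at $0$, weakly and thus in $H^{-1}$. So $\Gamma/(\int\phi_s^2)^2\to\psi(0)$, where $(\psi,\omega)$ is the even response of $K(Y_s)$ to a unit point source in the first component. Here $\psi'(0^+)=-1/2$ and $\omega'(0)=0$, so $\psi(0)>0$ by (5). This completes the proof of (iv).

For *weak coupling* these results are sharp. Fix $\alpha>0$ and $\delta>0$. For all sufficiently small $\chi$:

(v) There is no three-wave soliton with $b\ge b_*+\delta$.

(vi) For $0<b\le b_*-\delta$, there is exactly one if $\alpha_1\le a^{\rm cr}$, and there are exactly two if $\alpha_1>a^{\rm cr}$.

It suffices to examine an arbitrary sequence of solitons with $\chi_n\to0$, passing to subsequences freely. By (iii) we may assume $b_n\to b$, and then $a_n\to0$.

We first need two pointwise inequalities. The operator $L$ has nonpositive off-diagonal entries and annihilates $-u'$, which is positive for $x>0$. By the ground-state representation, $L\ge0$ on odd functions, with kernel spanned by $u'$. Test it on $(0,x)$ with nonnegative constant vectors times $\sin k\xi$, where $k=\pi/x$. Monotonicity gives, at each $x>0$,

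$$
V^2\le(k^2+1-W)(k^2+\alpha),\qquad\chi^2U^2\le(k^2+a-\chi V)(k^2+1).\tag{12}
$$

Consider the *inner scale* $x$. By (7), $Y_n$ and $S_n$ are bounded, and $|S_n'|\le2\sqrt{a_n}S_n$. Translates $Y_n(x_n+\cdot)$ thus converge locally to a solution with a constant source.

If $x_n\to\infty$, the limit is monotone and satisfies $V^2\le\alpha(1-W)$, by (12). Both its end states then lie on the branch $E$, so it is constant. If $x_n=0$, the limit is even and tends to a plane wave $(v,w)$ with $v\le v_*$ and $\sigma(v)=\lim S_n(0)$. Equation (9) and the first integral of the limit equation give

$$
b\,\sigma(v)=v\,\sigma(v)-\Phi(v,w).
$$

For $v>0$ this says $b=g(v)$. For $v=0$, multiplying the equation for $U$ by $U'$ gives, for any fixed $X$,

$$
b_n=\frac1{S_n(0)}\int_0^\infty V_n(-S_n')\,dx\le V_n(X)+2\sqrt{a_n}\,XV_n(0).
$$

Letting $n\to\infty$ and then $X\to\infty$ gives $b=0$. In both cases $b=g(v)\le b_*$, which proves (v).

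From now on $b<b_*$, so $v<v_*$ is determined by $b$. The two kinds of limits combine to give, uniformly in $x$,

$$
Y_n=E(S_n)+jZ+o(1),\qquad j\in\{0,1\},\tag{13}
$$

where $Z$ is the core on the background $v$. For large $n$, we have $V_n(0)<v_*$ if $j=0$ and $V_n(0)>v_*$ if $j=1$.

Let $K_n$ be taken at any even decaying profiles of the form (13). Then $\|\eta\|_\infty\le C\|K_n\eta\|_\infty$ for even $\eta$. Otherwise, centering at a maximum of $|\eta|$ would produce a bounded null vector of a limit operator. That is impossible for a plane wave, since $\nabla^2\Phi>0$, and impossible for an even vector on the core, by (5). Applied to eigenfunctions, the estimate also bounds $K_n^{-1}$ on even $L^2$ functions, because the essential spectrum is $[\min(1,\alpha),\infty)$.

Introduce the *outer scale* $y=\sqrt{a_n}\,x$. Suppose that even functions $r_n(y)$ are uniformly bounded and converge locally uniformly to $r$. Centering at $x_n=y/\sqrt{a_n}$ shows that

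$$
(R_nr_n)(y)\to\nu'(\lim S_n(y))\,r(y)\qquad\text{boundedly, for }y\ne0.\tag{14}
$$

Write $S_n=b_n\kappa_n\phi_n(y)^2$ with $\phi_n(0)=1$. Then $\phi_n''=(1-V_n/b_n)\phi_n$ and $|\phi_n'|\le\phi_n$. The second inequality in (12) becomes

$$
2\kappa_n\phi_n^2\le\Big(1+\frac{\pi^2}{y^2}-\frac{V_n}{b_n}\Big)\Big(1+\frac{\pi^2a_n}{y^2}\Big).\tag{15}
$$

At $y=1$ this bounds $\kappa_n$. We may thus assume $\kappa_n\to\kappa$ and $\phi_n\to\phi$ locally uniformly.

Put $\nu_b(s)=\nu(bs)/b$ and $\bar\nu_b(s)=\bar\nu(bs)/b$. At $b=0$ these mean $s$ and $s/2$. We have

$$
\frac{V_n-jV_s}{b_n}\to\nu_b(\kappa\phi^2)\qquad\text{boundedly, for }y\neq0.
$$

For $b>0$ this follows from (13). For $b=0$ it follows from (14) and from (3), applied to $Y_n$ and $jY_s$.

The remaining term $jV_s/b_n$ concentrates at $y=0$, with mass

$$
\gamma_n=j\chi_na_n^{-1/2}\int V_s\,dx.
$$

This mass is bounded, because $\int_0^1(V_n/b_n)\phi_n\,dy\le2$. Its limit $\gamma$ vanishes if $b>0$ or $j=0$. The limit profile satisfies

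$$
\phi''=[1-\nu_b(\kappa\phi^2)]\phi\quad(y>0),\qquad\phi(0)=1,\qquad\phi'(0^+)=-\gamma/2.\tag{16}
$$

A limit $\phi(\infty)=c>0$ would require $\nu_b(\kappa c^2)=1$, whereas (15) gives $\nu_b(\kappa c^2)+2\kappa c^2\le1$. Hence $\phi$ decays. By monotonicity, $V_n/b_n\le1/2$ beyond a fixed $y$, so $\phi_n$ decays exponentially, uniformly in $n$. The first integral of (16) is

$$
\phi'^2-\phi^2[1-\bar\nu_b(\kappa\phi^2)]=0,\qquad\text{so that}\qquad\gamma^2/4+\bar\nu_b(\kappa)=1.\tag{17}
$$

Since $\bar\nu_b'>0$, the pair $(\kappa,\phi)$ is determined by $b$ and $\gamma$.

To obtain *uniqueness*, suppose there are two distinct solitons with the same $\chi_n$, $a_n$, and $j$. They have the same limit (16). Denote their differences by $\Delta$ and their averages by angle brackets. By (3),

$$
\Delta\phi''=\big(1-\langle V\rangle/b_n\big)\Delta\phi-\langle\phi\rangle\,R_n\Delta(\kappa\phi^2),\qquad\Delta\phi(0)=\Delta\phi'(0)=0.
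$$

The number $d_n=|\Delta\kappa|+\|\Delta\phi\|_\infty$ is nonzero, again by (3). The equation gives $|\Delta\phi'|\le Cd_n$ on bounded intervals. Thus $|\Delta\phi|\le Cd_n|y|$ near the origin, and the concentrated part of $\langle V\rangle/b_n$ does not contribute in the limit. The maximum principle shows that $\Delta\phi/d_n$ decays exponentially, uniformly in $n$.

By (14), $(\Delta\kappa,\Delta\phi)/d_n$ tends to a nonzero pair $(\dot\kappa,\dot\phi)$ that solves the linearization of (16), with $\dot\phi(0)=\dot\phi'(0^+)=0$. The linearization of the first integral (17) is constant in $y$. It vanishes at infinity and equals $\bar\nu_b'(\kappa)\dot\kappa$ at $y=0$. Hence $\dot\kappa=0$, and then $\dot\phi=0$, a contradiction. There is at most one soliton of each type.

It remains to exclude $j=1$ when $a_n\le a_n^{\rm cr}$. In that case (6) gives $b=0$ and $e^{-\gamma_n|y|/2}\le\phi_s\le1$. By (3) and (14), $(V_n-V_s)/S_n(0)\to\phi^2$ boundedly. The right side of (11) is then positive for large $n$, which contradicts $a_n\le a_n^{\rm cr}$. Together with (i) and (ii), this proves (vi).

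Next we determine the *stability* of the two families. Let $P=\int u\cdot Mu$ be the power, with $M={\rm diag}(\frac14,1,4)$. Changing the propagation constant from $1$ to $\lambda$ at fixed physical mismatches replaces $A$ by $A+(\lambda-1)M$. The VK slope is therefore $dP/d\lambda=-2\langle L^{-1}Mu,Mu\rangle$.

There is a constant $\theta\in(\frac78,1)$, independent of $\alpha$ and defined by (20) below, such that for fixed $\alpha,\delta>0$ and all sufficiently small $\chi$:

(vii) The soliton with $V_0<v_*$ is orbitally stable for $0<b\le\theta b_*-\delta$. It is linearly unstable for $\theta b_*+\delta\le b\le b_*-\delta$.

(viii) The soliton with $V_0>v_*$ is linearly unstable throughout the range in (vi). Nevertheless, it has $dP/d\lambda>0$ for $\delta\le b\le\theta b_*-\delta$.

System (1) is globally well posed in $H^1$ [6]. The operator acting on imaginary perturbations has nonpositive off-diagonal entries and annihilates $(U,2V,4W)$. It is thus nonnegative with a simple kernel, and two standard criteria apply:

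- If $L$ has exactly one negative eigenvalue, its kernel is spanned by $u'$, and $dP/d\lambda>0$, then $u$ is stable in $H^1$ up to translations and phase rotations [9].
- If $L$ has a negative direction orthogonal to $Mu$, the linearized dynamics has a real positive eigenvalue [10]. This occurs if $L$ has two negative eigenvalues, or if it has one and $dP/d\lambda<0$.

The odd sector was treated above. On even functions, the number of negative eigenvalues of $L$ is the sum of those of $K$ and of the Schur complement

$$
\Lambda=-\partial_x^2+a-\chi V-\chi^2URU.
$$

For $j=1$, $K_n$ is negative on $Z$. Also, $\langle\Lambda U,U\rangle=-\chi^2\langle RU^2,U^2\rangle<0$ by (14). So $L$ has at least two negative eigenvalues, and the soliton is unstable.

Now suppose that $j=0$ or $b>0$. Then $\gamma=0$ and $\kappa>0$. In the variable $y$,

$$
\Lambda_n/a_n\to\ell=-\partial_y^2+1-\nu_b(\kappa\phi^2)-2\kappa\phi^2\nu_b'(\kappa\phi^2)
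$$

in the norm of operators from $H^1$ to $H^{-1}$. Indeed, $R_n$ converges weakly by (14), and multiplication by $\phi_n$ converges in norm to a compact map from $H^1$ to $L^2$. Since $\ell\phi'=0$ and $\phi'$ has one zero, $\ell$ has exactly one negative eigenvalue and no even kernel. For $j=0$ we also have $K_n>0$, so $L$ satisfies the spectral conditions for stability.

To find the slope, put $m=(V,4W)$ and $r=U/4+\chi U(K^{-1}m)_1$. Block inversion gives

$$
\langle L^{-1}Mu,Mu\rangle=\langle K^{-1}m,m\rangle+\langle\Lambda^{-1}r,r\rangle.
$$

Here $V_n(0)=O(b_n)$, and (8) gives $\|m\|_{L^2(dy)}=O(b_n)$. Hence $4r/U_0=\phi_n+O(a_n)$ in $L^2(dy)$, and

$$
\frac{dP}{d\lambda}=-\frac{\kappa}{4\chi_n^2\sqrt{a_n}}\Big[\langle\ell^{-1}\phi,\phi\rangle+o(1)\Big].\tag{18}
$$

For $b=0$, Eq. (16) is the cubic equation. Then $\ell(\phi+y\phi')=-2\phi$, and the slope is positive.

For $b>0$, the function $f(\xi)=\sqrt{b\kappa}\,\phi(\sqrt b\,\xi)$ solves $-f''+bf=\nu(f^2)f$. Differentiating in $b$ shows that (18) has the sign of $N'(b)$, where $N=\int f^2d\xi$, provided $N'(b)\neq0$. The first integral and (4) give

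$$
N(b)=\int_0^b\frac{\rho(g)\,dg}{\sqrt{b-g}},\qquad\rho=\frac{d\sigma}{dg}=\frac{4(1-w)^2}{2-w}.
$$

Consequently,

$$
\sqrt b\,N'(b)=2-\int_0^1\frac{H(bt)\,dt}{t\sqrt{1-t}},\qquad H(g)=-g\rho'(g)=\frac{8w(2-3w)(1-w)^2(3-w)}{(1-3w)(2-w)^3},\tag{19}
$$

where $w\in(0,\frac13)$ is related to $g$ by $g/b_*=\frac23\sqrt{3w}\,(2-3w)/(1-w)$.

The ratio $H/g^2$ is increasing, since its logarithmic derivative in $w$ is

$$
\frac3{1-3w}+\frac3{2-3w}-\frac4{1-w}+\frac3{2-w}-\frac1{3-w}>0.
$$

The integral in (19) therefore increases strictly from zero. It diverges as $b\to b_*$, because $H$ grows like $(b_*-g)^{-1/2}$. Thus $N'$ changes sign exactly once, at $b=\theta b_*$, where

$$
\int_0^1\frac{H(\theta b_*t)\,dt}{t\sqrt{1-t}}=2.\tag{20}
$$

Since $H(bt)\le t^2H(b)$, the integral in (19) is at most $\frac43H(b)$. At $w=2/11$ we have $H=642816/440000<3/2$ and $g/b_*=\frac{32}{27}\sqrt{6/11}>\frac78$. Hence $\theta>7/8$, which completes the proof of (vii) and (viii).

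The *exactly solvable case* $\alpha=1$ shows the size of these effects. Here $W_s=Q=\frac32{\rm sech}^2(x/2)$ and $V_s=\sqrt2\,Q$. The cut-off is $a^{\rm cr}=\mu^2$, where $\mu(\mu+\frac12)=3\chi/\sqrt2$. The wedge in (i) extends beyond it when $\mu<1/(8\sqrt3-2)$, which includes all $\chi\le0.023$. At $\chi=0.01$ it already reaches almost twice the cut-off.

Intermediate coupling behaves differently. Diagonalizing $K(Y_s)$ gives

$$
R=\tfrac23(-\partial_x^2+1-2Q)^{-1}+\tfrac13(-\partial_x^2+1+Q)^{-1}.
$$

At $\chi=1/(3\sqrt2)$ we have $\phi_s^2\propto Q$. The identity $(-\partial_x^2+1-2Q)(Q+xQ'/2)=-Q$ gives $\langle RQ,Q\rangle\le(-\frac12+\frac13)\int Q^2<0$. By (11), the solitons near the bifurcation then lie below the cut-off, in agreement with the picture of Ref. [3]. That picture thus describes the bifurcation at this coupling, but fails for weak and for strong coupling.

In conclusion, let $\alpha_1^*$ be the supremum of the mismatches $\alpha_1$ that support a single-hump three-color soliton. We have proved that

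$$
\max\Big\{a^{\rm cr},\,\chi\sqrt{3\alpha/32}\Big\}\le\alpha_1^*\le2\chi(\alpha+2\sqrt\alpha)^{1/2},\qquad\lim_{\chi\to0}\frac{\alpha_1^*}{\chi}=\sqrt{\frac{3\alpha}{32}}.
$$

By (6), $\alpha_1^*/a^{\rm cr}\to\infty$ as $\chi\to0$. In this limit, stable solitons occupy more than seven eighths of the existence interval. Above the cut-off they coexist with a second family, which is unstable even where it meets the VK condition. We have not determined the exact boundary at a given finite $\chi$, an explicit size for the weak-coupling range in (v)–(viii), or the behavior in the thin layers around $b_*$ and $\theta b_*$.

---

[1] G. I. Stegeman, D. J. Hagan, and L. Torner, Opt. Quantum Electron. **28**, 1691 (1996).

[2] S. M. Saltiel, A. A. Sukhorukov, and Yu. S. Kivshar, Prog. Opt. **47**, 1 (2005); arXiv:nlin/0311013.

[3] A. A. Sukhorukov, T. J. Alexander, Yu. S. Kivshar, and S. M. Saltiel, Phys. Lett. A **281**, 34 (2001); arXiv:nlin/0005055.

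[4] O. Lopes, Nonlinearity **19**, 95 (2006); Electron. J. Differential Equations **2009**, No. 162.

[5] R. Chen and J. Wang, arXiv:2612.05010.

[6] N. Noguera and A. Pastor, arXiv:1908.04159.

[7] M. Colin and M. Ohta, arXiv:1102.1545; J. Hornick and D. E. Pelinovsky, arXiv:2603.28531.

[8] H. Amann, SIAM Rev. **18**, 620 (1976); D. G. de Figueiredo, P.-L. Lions, and R. D. Nussbaum, J. Math. Pures Appl. **61**, 41 (1982).

[9] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).

[10] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988); D. E. Pelinovsky, Proc. R. Soc. A **461**, 783 (2005).
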